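# Solution Completeness for Generalized Optimization Modulo Theories Beyond Well-Founded Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Optimization Modulo Theories (GOMT) asks for a model of a formula that is optimal with respect to a definable partial order. The GOMT calculus is known to find one when the order is well-founded, with no bound on the work required. We weaken this hypothesis and prove a polynomial bound. For quantifier-free problems in mixed linear integer and real arithmetic, we give a randomized strategy that halts on every input in expected polynomial time, relative to an ordinary SMT solver. It returns an optimal solution whenever every descending sequence of objective values has a lower bound. If it returns none, it exhibits a descending sequence without a lower bound. For orders that compare integer terms, over any background theory, a second strategy uses a bound on gaps between values to achieve completeness under the weakest possible condition: every non-optimal solution is dominated by an optimal one. In linear arithmetic this strategy is also polynomial. The same guarantee for real objectives would collapse the polynomial hierarchy.

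## 1 Introduction

Optimization Modulo Theories (OMT) extends Satisfiability Modulo Theories (SMT) by asking for a best model of a formula. Most OMT procedures are built around a particular objective, such as a linear cost or a lexicographic combination of costs [13,14]. Tsiskaridze, Barrett, and Tinelli [16] removed this restriction. Their Generalized OMT problem admits any definable strict partial order, and their calculus solves it through calls to an SMT solver.

Their completeness theorem [16, Theorem 3] states that progressive strategies find an optimal solution if the order is well-founded on the feasible values. This hypothesis already fails when one minimizes a real variable over $[0,1]$. Where it holds, it gives no bound on the length of a derivation. A second result [16, Theorem 4] avoids well-foundedness by assuming an external optimizer for the given order, and leaves the construction of that optimizer open.

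We show that, in linear arithmetic, an expected polynomial number of quantifier-free satisfiability calls is enough, under hypotheses strictly weaker than well-foundedness. The rules of the calculus are unchanged, and the order is supplied only as a formula.

**Contributions.** We prove:

- completeness, over any theory, for orders that compare integer terms and have a computable *gap function*, under a condition that is also necessary (Theorem 1);
- completeness in expected polynomial time for all mixed integer and real linear problems whose descending sequences have lower bounds, including all well-founded ones (Theorem 2);
- termination of both strategies even when these conditions fail, with a witness of the failure whenever no optimal solution is returned; and
- lower bounds that rule out two natural further extensions (Theorem 3).

Section 2 recalls the calculus, and Section 3 introduces the hypotheses. Section 4 gives the strategies and the main theorems, whose full proofs are in Appendix A. Sections 5 and 6 cover earlier work and open problems.

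## 2 Background

A GOMT problem is a triple $\mathcal{GO}=\langle t,\prec,\phi\rangle$ consisting of a term, a definable strict partial order on its sort, and a satisfiable formula. A *solution* is a model of $\phi$ in the background theory, and $A_t$ is the set of values of $t$ in solutions. A solution $\mathcal J$ *dominates* a solution $\mathcal I$ if $t^{\mathcal J}\prec t^{\mathcal I}$. Undominated solutions are *optimal*.

The function $\mathrm{Solve}$ returns a model of its argument, or $\bot$ if there is none. A solution satisfies the formula $\mathrm{Better}(\mathcal I)$ exactly when it dominates $\mathcal I$. A *state* $\langle\mathcal I,\Delta,\tau\rangle$ consists of a solution, a formula, and a sequence of formulas. Initially $\mathcal I=\mathrm{Solve}(\phi)$, $\Delta=\mathrm{Better}(\mathcal I)$, and $\tau=(\Delta)$. Three rules act on the first formula $\psi$ of $\tau$.

- **F-Split** replaces $\psi$ by formulas whose disjunction is equivalent to $\psi$ modulo $\phi$.
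- **F-Sat** applies if $\mathcal J=\mathrm{Solve}(\phi\wedge\psi)\ne\bot$. It moves to $\langle\mathcal J,\Delta',(\Delta')\rangle$, where $\Delta'=\Delta\wedge\mathrm{Better}(\mathcal J)$.
- **F-Close** applies if $\mathrm{Solve}(\phi\wedge\psi)=\bot$. It removes $\psi$ and conjoins $\neg\psi$ to $\Delta$.

A state is *saturated* if no rule applies. A strategy is *progressive* if it splits finitely often and stops only in saturated states. We use three facts about derivations [16, Lemmas 5 and 6, Theorem 1]: a solution satisfies $\Delta$ iff it dominates $\mathcal I$; F-Sat always moves to a dominating solution; and the solution of a saturated state is optimal.

Suppose that $\tau=(\Delta)$ and that some solution dominating $\mathcal I$ satisfies $\chi$. To *commit to* $\chi$ is to split $\Delta$ into $(\Delta\wedge\chi,\Delta\wedge\neg\chi)$ and apply F-Sat. Our strategies also call $\mathrm{Solve}$ to choose their splits, and all such calls are counted.

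We write $\|\cdot\|$ for the maximum norm. The *order type* $\mathrm{otp}(y,x)$ of two numerical vectors records the outcome of every comparison between two entries of their concatenation. "For small $\varepsilon$" means for all sufficiently small positive $\varepsilon$.

## 3 Beyond Well-Founded Orders

### 3.1 Formalization

**Definition 1 (Inductive and Smooth Problems).** A problem is *inductive* if every infinite descending sequence in $A_t$ has a lower bound in $A_t$. A solution is *divergent* if it is not optimal and no optimal solution dominates it. A problem is *smooth* if it has no divergent solution.

Well-founded problems are both inductive and smooth. So is every totally ordered problem that has an optimal solution.

*Example 1.* Pareto minimization of real variables $(x,y)\in[0,1]^2$ subject to $x+y\ge1$ is not well-founded. It is inductive, since the limit of a descending sequence is a feasible lower bound. The same argument applies to Pareto minimization over any compact set.

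The following elementary observation identifies the weakest condition one can hope for.

**Proposition 1.** *No derivation starting from a divergent solution reaches a saturated state. Conversely, suppose that ground terms can be enumerated and denote all values in $A_t$. Then one strategy reaches a saturated state from every non-divergent initial solution.*

*Proof.* The solution of a saturated state is optimal, and it equals or dominates the initial one. For the converse, apply F-Close if possible. Otherwise enumerate ground terms $c$ until $\mathcal J=\mathrm{Solve}(\phi\wedge\Delta\wedge t=c)$ is a solution with $\mathrm{Solve}(\phi\wedge\mathrm{Better}(\mathcal J))=\bot$. Commit to $t=c$ and apply F-Close. ∎

This enumeration is inefficient, and it never stops on a divergent solution. We remove both defects for the next two classes of problems.

### 3.2 Integer Presentations

**Definition 2 (Integer Presentation).** Let the theory include linear integer arithmetic. An *integer presentation* consists of a tuple $f$ of $d$ integer terms and a Boolean circuit $C$ such that, for all solutions, $\mathcal J$ dominates $\mathcal I$ iff $C$ accepts $\mathrm{otp}(f^{\mathcal J},f^{\mathcal I})$.

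The terms are arbitrary. They may be string lengths, array entries, or bits of a bitvector. Let $D\subseteq\mathbb Z^d$ be the set of values of $f$ in solutions, and write $y\sqsubset x$ if $C$ accepts $\mathrm{otp}(y,x)$. This is a strict partial order on $D$, whose minimal elements correspond to the optimal solutions.

Fix $B\in\mathbb N$, and call a coordinate *large* if its absolute value exceeds $B$. Write $x\equiv_Bx'$ if $x$ and $x'$ have the same order type and corresponding coordinates are either equal or both large with the same sign. Say that $x$ *skips* an interval if no $|x_j|$ lies in it.

**Definition 3 (Gap Function).** A function $g:\mathbb N\to\mathbb N$ with $g(B)>B$ is a *gap function* for $D$ if, whenever $x\in D$ skips $(B,g(B)]$ and $M\ge B$, some $x'\in D$ with $x'\equiv_Bx$ and $\|x'\|\le g(M)$ skips $(B,M]$.

Thus a sufficiently wide gap can be widened at will. Every subset of $\mathbb Z^d$ has a gap function (Lemma 3), although it need not be computable.

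### 3.3 Linear Problems

**Definition 4 (Linear Problem).** A problem is *linear* if $t$ is a tuple of integer and real variables, and both $\phi$ and the formula defining $\prec$ are Boolean circuits over linear inequalities with integer coefficients. Its size $N$ is measured with coefficients in binary.

Linear objective terms can be named by variables, and Booleans and bitvectors can be encoded by 0/1 variables. On linear formulas we assume that $\mathrm{Solve}$ returns rational models of polynomial length, which an NP oracle can provide. A call costs the time needed to write the query and read the answer.

We use a normal form based on the standard separation of integer and fractional parts (see [1]). Write each atom in the definition of $\prec$ as $\ell(v_1)\le\ell'(v_2)$, with $\ell,\ell'$ affine, and extend $\phi$ by variables equal to $\ell(t)$ and $\ell'(t)$. Split every variable as $z_j=n_j+r_j$, with $n_j\in\mathbb Z$ and $0\le r_j<1$, and require $r_j=0$ for integer variables. For each atom $\alpha\cdot z\le\beta$ of $\phi$, introduce an integer *carry* $c$ with $c-1<\alpha\cdot r\le c$ and $|c|\le\|\alpha\|_1$. The atom is then equivalent to $\alpha\cdot n+c\le\beta$.

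After appending the carries to $n$, the solutions form a set
$$D=\{(n,r)\in\mathbb Z^d\times[0,1)^k:\ n\in S,\ r\in P_n\}.$$
Here $S$ is defined by a quantifier-free linear integer formula. Membership in $P_n$ depends only on the signs of the affine *forms*
$$r_j,\qquad 1-r_j,\qquad r_i-r_j,\qquad \alpha\cdot r-c,\qquad \alpha\cdot r-c+1.$$
Let $\Phi_n$ be this list and $p$ its length. Both $P_n$ and $\Phi_n$ depend on $n$ only through the carries. Dominance, written $(n',r')\sqsubset(n,r)$, is computed by a circuit $C$ from $\mathrm{otp}(n',n)$ and $\mathrm{otp}(r',r)$. The construction takes polynomial time.

Appendix A fixes an integer $K=2^{\mathrm{poly}(N)}$ for which $g(B)=K(B+1)$ is a gap function for $S$. If all variables of $t$ are integers, dominance depends only on $\mathrm{otp}(n',n)$. In that case $n$ is an integer presentation, and it has the same gap function (Lemma 3).

## 4 Search Strategies

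Both strategies work in phases. Each phase solves a finite problem at one numerical scale and commits to the result. A solution has only a bounded number of scales of its own, and this bounds the number of phases.

### 4.1 Random Descent

Let $X$ be a finite set, and let each $x\in X$ have a set of *labels* $\Lambda(x)\subseteq\{0,1\}^\ell$, given as a projection of the models of a formula.

For nonempty $\Lambda$, the procedure $\mathrm{Sample}(\Lambda)$ chooses a uniformly random affine map $H:\mathbb F_2^\ell\to\mathbb F_2^{\ell+1}$. It finds the largest $j$ such that $H(s)$ begins with $j$ zeros for some $s\in\Lambda$, and returns any such $s$. This takes at most $\ell+2$ calls to $\mathrm{Solve}$.

Suppose that a procedure $\mathrm{Remove}(x,s)$, given $s\in\Lambda(x)$, either aborts or returns $x'\in X$ with $\Lambda(x')\subseteq\Lambda(x)\setminus\{s\}$. *Random descent* is the loop
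$$\textbf{while }\Lambda(x)\ne\emptyset\textbf{ do }x:=\mathrm{Remove}(x,\mathrm{Sample}(\Lambda(x))).$$
Although an iteration is only required to remove one label, the expected number of iterations is polynomial in $\ell$ and $\log|X|$ (Lemma 1).

### 4.2 Gap Search

Fix an integer presentation with gap function $g$, and put
$$W_B=\{w\in D:\ w\text{ skips }(B,g(B)]\text{ and }\|w\|\le g(g(B))\}.$$
A *copy* of $w\in W_B$ is an element $w'\in D$ with $w'\equiv_Bw$. It is *beyond* $x$ if it skips $(B,\|x\|]$. Definition 3 has two immediate consequences. Every element of $D$ that skips $(B,g(B)]$ is a copy of a member of $W_B$. Every member of $W_B$ has a copy beyond any finite set of vectors.

Let $\mathrm{otp}_B(y,x)$ be the order type obtained by treating the large coordinates of $y$ as larger in absolute value than all coordinates of $x$. For $x,y\in W_B$, write $y\lhd_Bx$ if $C$ accepts $\mathrm{otp}_B(y,x)$. This is a quantifier-free condition. Note that $x\lhd_Bx$ is possible.

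*Gap search* starts with the initial value $x_0$ of $f$ and $B_1=\|x_0\|$. For $i=1,\dots,d+1$, it does the following with $B=B_i$.

1. Run random descent from $x_{i-1}$, with $X=W_B$, $\mathrm{Remove}(x,s)=s$, and
$$\Lambda(x)=\{y\in W_B:\ y\lhd_Bx\text{ and not }x\lhd_By\}.$$
2. Call the result $x_i$. If $x_i\ne x_{i-1}$, commit to $f=x_i$.
3. Set $B_{i+1}=g(g(B_i))$.

Finally, it applies F-Close if that rule is applicable, and stops.

### 4.3 Germ Search

Real objectives also allow infinite descent towards a finite limit. We represent such limits by points with an infinitesimal displacement.

Fix a linear problem in normal form. The sets $W_B$ and their copies now refer to $S$. A phase starts from an element $x^\circ=(n^\circ,r^\circ)\in D$, an integer $B\ge\max(K,\|n^\circ\|)$, and a positive integer $Q$ with $Qr^\circ\in\mathbb Z^k$. Put
$$\eta=\frac1{KQ},\qquad\delta=\frac{\eta}{4K^2}.$$

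**Definition 5 (Germ).** A *germ* is a triple $(w,\xi,a)\in W_B\times[0,1]^k\times\mathbb Z^k$ such that:

- $\|a\|\le K$ and $\xi+\varepsilon a\in P_w$ for small $\varepsilon$; and
- each $F\in\Phi_w$ satisfies $F(\xi)=0$ or $|F(\xi)|\ge\eta$.

Its *label* consists of $w$, $a$, the set of forms vanishing at $\xi$, and $\lfloor\xi/\delta\rfloor$. It is *below* $x=(n,r)$ if, for small $\varepsilon$, the circuit $C$ accepts $\mathrm{otp}_B(w,n)$ together with $\mathrm{otp}(\xi+\varepsilon a,r)$. Let $\Lambda(x)$ be the set of labels of germs below $x$.

For small $\varepsilon$, the sign of an affine function at $\xi+\varepsilon a$ is its sign at $\xi$ or, if that is zero, the sign of its linear part at $a$. Hence all these conditions are quantifier-free and linear in $(w,\xi,a)$.

To define $\mathrm{Remove}$, we examine the order near a germ $(w,\xi,a)$. Let $L$ be the common kernel of the linear parts of the forms vanishing at $\xi$, and let
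$$E=\{u+\theta a:\ u\in L,\ \theta>0\}.$$
For $e,e'\in E$, write $e'\lhd e$ if, for small $\lambda$, the circuit $C$ accepts $\mathrm{otp}_B(w,w)$ together with $\mathrm{otp}(\xi+\lambda e',\xi+\lambda e)$. Call $b\in a+L$ *recurrent* if $\varepsilon b\lhd b$ for small $\varepsilon$. For a recurrent $b$, let
$$U=\{v\in L:\ v+\varepsilon b\lhd\theta b\text{ for }\varepsilon\ll\theta\ll1\}.$$
The notation means that $\theta$ is small and $\varepsilon$ is small depending on $\theta$.

The procedure $\mathrm{Remove}(x,s)$ uses $\mathrm{Solve}$ for each of the following searches.

1. Find a germ $(w,\xi,a)$ below $x$ with label $s$.
2. Find a recurrent $b$. If there is none, put $b=a$.
3. Find a copy $w_0$ of $w$ and $\theta>0$ such that $y_0=(w_0,\xi+\theta a)\sqsubset x$, $\theta\|a\|<\delta$, and $\theta\|a-b\|<\delta$. If no recurrent vector was found, return $\mathrm{Round}(y_0)$.
4. Find an integer vector $v\in U$ with $\|v\|\le K$ and inclusion-maximal support. Put $z=\theta(a-b)+2\delta v$.
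5. Consider the sequence $y_j=(w_j,\xi+z+\varepsilon_jb)$ for $j\ge1$. Here $\varepsilon_j$ is a geometric sequence with sufficiently small first term and ratio, and $w_j$ is a copy of $w$ that is beyond $w_0,\dots,w_{j-1}$ and skips $(B,j]$. If the sequence has a lower bound $y\in D$, return $\mathrm{Round}(y)$. Otherwise abort and report the sequence, described by $(B,w,\xi+z,b)$.

The function $\mathrm{Round}$, constructed in Lemma 4, preserves $\Lambda$. For a fixed $K'=2^{\mathrm{poly}(N)}$, it maps $D$ into the finite set
$$X=\{(n,r)\in D:\ \|n\|\le g(B),\ (h/\delta)\,r\in\mathbb Z^k\text{ for some integer }1\le h\le K'\}.$$

*Example 2.* Consider minimizing a single fractional coordinate $r$. For the germ with $\xi=0$ and $a=1$, we have $L=\{0\}$, and $b=1$ is recurrent. Step 5 asks for a lower bound of the sequence $r=\varepsilon_j$. Under the constraint $0\le r<1$ it obtains $r=0$. Under $0<r<1$ it aborts.

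*Germ search* starts with the initial solution $x_0=(n_0,r_0)$, the bound $B_1=\max(K,\|n_0\|)$, and the least common denominator $Q_1$ of $r_0$. For $i=1,\dots,d+p+1$, it does the following.

1. Run random descent from $x^\circ=x_{i-1}$, with $B=B_i$, $Q=Q_i$, and the corresponding $\eta_i,\delta_i$. Stop if $\mathrm{Remove}$ aborts.
2. Call the result $x_i=(n_i,r_i)$. If $x_i\ne x_{i-1}$, commit to $(n,r)=x_i$.
3. Set $B_{i+1}=g(g(B_i))$ and $Q_{i+1}=h/\delta_i$, where $h$ witnesses $x_i\in X$.

Finally, it applies F-Close.

### 4.4 Correctness

The following bounds hold whichever models $\mathrm{Solve}$ chooses. Randomness never causes an incorrect answer.

**Theorem 1 (Solution Completeness for Smooth Problems).** *Let $\mathcal{GO}$ have an integer presentation with $d$ terms and a computable gap function. Gap search halts with probability one, after at most $2d+3$ rule applications and an expected number of $\mathrm{Solve}$ calls polynomial in $d$ and $\log B_{d+2}$. Its final state is saturated or contains a divergent solution. In particular, it finds an optimal solution if $\mathcal{GO}$ is smooth.*

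*For every linear problem with integer objective variables, its expected running time is polynomial in $N$.*

*Proof (Sketch).* Suppose that a minimal element $m$ lies strictly below $x_{d+1}$. It has $d$ coordinates, so it skips one of the $d+1$ intervals $(B_i,B_{i+1}]$. Its class was therefore available in phase $i$. That phase ended at $x_i$, so the two classes are related by $\lhd_{B_i}$ in both directions. A copy of $x_i$ then dominates $m$, a contradiction. ∎

**Theorem 2 (Solution Completeness for Inductive Problems).** *On every linear problem, germ search halts in expected time polynomial in $N$, calling $\mathrm{Solve}$ only on quantifier-free linear formulas. It either reaches a saturated state or reports an infinite descending sequence with no lower bound in $A_t$. In particular, it finds an optimal solution of every inductive linear problem, and so of every well-founded one.*

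*Proof (Sketch).* The main step is to show that $\mathrm{Remove}$ eliminates the chosen label. If no vector is recurrent, an element of a germ has no germ with the same label below it. Otherwise, such a germ below the lower bound from step 5 would produce a cycle. A solution strictly below the final one would skip the scales of some phase $i$, and would yield a germ below $x_i$. But $\Lambda(x_i)=\emptyset$. ∎

**Corollary 1.** *For linear problems with a total order, germ search decides in expected polynomial time whether an optimal solution exists, and finds one if so.*

*Proof.* An optimal value is a lower bound of every descending sequence. ∎

The theorem of [16] applies to every progressive strategy, whereas ours concern particular strategies. This restriction is unavoidable. If the order is not well-founded, $\mathrm{Solve}$ can lead repeated applications of F-Sat along an infinite descending sequence.

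The last theorem shows that Theorem 1 is unlikely to extend to real objectives, and that the mere existence of an optimum is not enough even over the integers.

**Theorem 3 (Limits).**

1. *If a randomized algorithm with access to $\mathrm{Solve}$ finds an optimal solution of every smooth linear problem in expected polynomial time, then $\Sigma_2^p=\mathrm{RP}^{\mathrm{NP}}$ and the polynomial hierarchy collapses.*
2. *There are linear problems over the integers, of size polynomial in $n$, that have optimal solutions but whose optimal values all require $\Omega(2^n/n)$ bits.*

*Proof (Sketch).* For the first claim, the position of a box inside another encodes a counterexample to a universal Boolean formula. For the second, we make a number optimal exactly when all positive integers below $2^n$ divide it. ∎

## 5 Related Work

The closest results are the two completeness theorems of [16]. For fixed kinds of linear objectives, terminating procedures combine SMT search with linear optimization [13,14]. They rely on the known shape of the order. For an arbitrary order, one can express optimality with a universal quantifier. The resulting $\exists\forall$ fragments are NEXP-complete over the integers [5] and $\Sigma_2^p$-complete over the reals [15]. Our strategies use transitivity to avoid this alternation.

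Bergsträßer, Ganardi, Lin, and Zetzsche [1] reduce well-foundedness of transitive linear relations to an SMT query. They describe infinite chains by a base point together with converging and diverging directions. Our germs are related to these descriptions and to the infinitesimal test points of Loos and Weispfenning [10]. The result of [1] detects infinite descent, while ours finds a minimal element in its presence. Pakhomov and Zapryagaev [11] classify the total orders definable in Presburger arithmetic through lexicographic embeddings.

The finite case is known. Finding the minimum of a total order given by a circuit is the Linear Ordering Principle studied by Korten and Pitassi [8] and by Hirsch and Volkovich [7]. A deterministic version of our polynomial bounds would put that problem in $\mathrm{FP}^{\mathrm{NP}}$, which to our knowledge is open. Random descent follows the sampling and union-bound method of Bshouty et al. [2] and Cai [3], with the hashing of Valiant and Vazirani [17]. Rounding uses the theorem of Frank and Tardos [4]. Our contribution is the reduction of infinite, possibly non-well-founded orders to polynomially many finite searches.

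Inductiveness is the hypothesis of Zorn's lemma, restricted to sequences. The term *smooth* comes from preferential logic [9]. In multicriteria optimization the same condition is called the domination property [6].

## 6 Conclusion and Future Work

In linear arithmetic, the GOMT calculus needs neither well-foundedness nor an external optimizer. Lower bounds for descending sequences suffice for completeness in expected polynomial time. For integer objectives, the same holds under the necessary condition of smoothness.

We have not optimized the polynomials or implemented the strategies. Our complexity bounds do not cover orders on nonlinear real terms or the lexicographic order on strings. Extending them to these cases, and computing gap functions for further theories, remain open.

## A Correctness

We use four standard consequences of Cramer's rule and the theorems of Minkowski–Weyl, Carathéodory, and Motzkin [12, Chapters 7, 8, 10, and 17]. Let $G$ be an integer matrix with at most $\kappa$ columns, whose subdeterminants have absolute value at most $\Gamma\ge1$.

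- **(L1)** If $Gx\le\beta$, then $x=v+\sum_i\lambda_iu_i$ with at most $\kappa$ terms in the sum. Here $Gv\le\beta$, $\|v\|\le\kappa\Gamma\|\beta\|$, $\lambda_i>0$, and the $u_i$ are integer vectors with $Gu_i\le0$ and $\|u_i\|\le\Gamma$.
- **(L2)** A solvable homogeneous system of weak and strict inequalities with matrix $G$ has an integer solution of norm at most $\kappa\Gamma$.
- **(L3)** If $Q\beta$ is integral, every nonzero coordinate of a vertex of $\{x:Gx\le\beta\}$ has absolute value at least $1/(\Gamma Q)$.
- **(L4)** For fixed $G$ and a fixed choice of strict rows, solvability with right-hand side $\beta$ depends only on the signs of $\mu\cdot\beta$ for integer vectors $\mu$ with $\|\mu\|_1\le(\kappa+1)\Gamma$.

Every matrix below has polynomially many columns. Up to sign, its entries are $0$, $1$, or coefficients of the normal form. We can therefore fix common bounds $\kappa=\mathrm{poly}(N)$ and $\Gamma=2^{\mathrm{poly}(N)}$. Let $\beta_0\ge1$ bound the absolute values of the carries and of the right-hand sides of the atoms defining $S$ and their integer negations. Choose an integer $K=2^{\mathrm{poly}(N)}$ that is at least $2(\kappa+1)\Gamma(\beta_0+1)$ and at least the 1-norm of the linear part of every form.

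**Lemma 1 (Descent).** *If $|X|\le2^m$, random descent ends after an expected $O((\ell+1)(m+1))$ iterations.*

*Proof.* Let $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\ge|\Lambda|/2>0$. Choose $j\le\ell+1$ with $2|\Lambda|\le2^j<4|\Lambda|$. By pairwise independence, a given $s\in\Lambda'$ is the only member of $\Lambda$ whose hash begins with $j$ zeros with probability at least
$$2^{-j}(1-|\Lambda|2^{-j})\ge2^{-j-1}.$$
In that event $\mathrm{Sample}$ returns $s$. These events are disjoint, so the sample lies in $\Lambda'$ with probability at least $1/16$.

Now start the loop at $x$, and fix $y\in X$ with $|\Lambda(y)|\ge|\Lambda(x)|/2>0$. Suppose that the loop is at $y$ after $T$ iterations. Then in each of them the current label set lay between $\Lambda(y)$ and $\Lambda(x)$, and the sample missed $\Lambda(y)$. Given any history with these inclusions, a miss has probability at most $15/16$. The loop is therefore at $y$ with probability at most $(15/16)^T$.

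Take $T=16(m+1)$ and sum over $y$. With probability at least $1/2$, a block of $T$ iterations ends the loop or more than halves the number of labels. At most $\ell+1$ such halvings are possible. ∎

**Lemma 2 (Exchange).** *The order type $\mathrm{otp}_B(y,x)$ depends only on the $\equiv_B$-classes of $x$ and $y$. It equals $\mathrm{otp}(y,x)$ if $y$ skips $(B,\|x\|]$. Moreover, $\lhd_B$ is transitive on $W_B$.*

*Proof.* Comparisons within one vector are determined by its class. In $\mathrm{otp}_B(y,x)$, the comparison of $y_i$ with $x_j$ is decided by the sign of $y_i$ if $y_i$ is large. It is decided by the sign of $x_j$ if only $x_j$ is large, and by the two values if neither is large. The classes determine these data. If $y$ skips $(B,\|x\|]$, the same rules give the actual comparison.

Let $z\lhd_By\lhd_Bx$. Choose a copy $y'$ of $y$ beyond $x$, and a copy $z'$ of $z$ beyond $x$ and $y'$. Then $z'\sqsubset y'\sqsubset x$. Hence $z'\sqsubset x$, which gives $z\lhd_Bx$. ∎

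**Lemma 3 (Gaps).** *Every subset of $\mathbb Z^d$ has a gap function. For a linear problem, $g(B)=K(B+1)$ is a gap function for both $S$ and $\{n\in S:P_n\ne\emptyset\}$. Furthermore, each element of $S$ is $\equiv_B$-equivalent to one in $S$ of norm at most $g(B)$.*

*Proof.* The given set has finitely many $\equiv_B$-classes. Call a class *unbounded* if, for every $M$, it has a member skipping $(B,M]$. Choose $g(B)>B$ so that no other class has a member skipping $(B,g(B)]$. For each $B'\le B$ and each unbounded $\equiv_{B'}$-class, choose a member skipping $(B',B]$, and increase $g(B)$ above the norms of these finitely many members. This gives a gap function.

Now let $x\in S$. Form a system $Gz\le\beta$, satisfied by $x$, that fixes the truth values of the atoms defining $S$, the carries, the order type, and all coordinates that are not large. For each large coordinate $j$, with sign $\sigma_j$, also require $\sigma_jz_j\ge B+1$. Every integer solution lies in $S$, is equivalent to $x$, and has the same carries. We have $\|\beta\|\le\beta_0(B+1)$.

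Decompose $x$ by (L1). Then $x^0=x-\sum_i\lfloor\lambda_i\rfloor u_i$ is an integer solution with
$$\|x^0\|\le\kappa\Gamma\|\beta\|+\kappa\Gamma\le K(B+1)/2.$$
This proves the last claim.

Suppose that $x$ skips $(B,g(B)]$. For each large coordinate $j$ we have $x_j\ne x^0_j$, so some $u_i$ is nonzero there. All $u_i$ satisfy $\sigma_j(u_i)_j\ge0$. For $M\ge B$, the integer solution $x^0+M\sum_iu_i$ therefore skips $(B,M]$. Its norm is at most $K(B+1)/2+M\kappa\Gamma\le g(M)$. Since the carries are unchanged, this proves the claim for both sets. ∎

**Proof of Theorem 1.** By Lemma 2, the relation "$y\lhd_Bx$ and not $x\lhd_By$" is a strict partial order. Thus $\mathrm{Remove}(x,s)=s$ meets the requirement of random descent.

Inductively $\|x_{i-1}\|\le B_i$, so $x_{i-1}\in W_{B_i}$. The phase ends with $\|x_i\|\le B_{i+1}$ and with $x_i=x_{i-1}$ or $x_i\lhd_{B_i}x_{i-1}$. In the second case $x_i\sqsubset x_{i-1}$ by Lemma 2, since $(B_i,\|x_{i-1}\|]$ is empty. Every commit is therefore legal. Each phase applies at most two rules, and Lemma 1 bounds the number of calls.

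If $x_{d+1}$ is minimal, F-Close applies and produces a saturated state. Otherwise, suppose that some minimal $m\in D$ satisfies $m\sqsubset x_{d+1}$. The $d+1$ intervals $(B_i,B_{i+1}]$ are disjoint, so $m$ skips one of them. Fix this $i$ and put $B=B_i$.

Then $m$ is a copy of some $w\in W_B$, and it is beyond $x_i$. Since $m\sqsubset x_i$, Lemma 2 gives $w\lhd_Bx_i$. Phase $i$ ended with $\Lambda(x_i)=\emptyset$, so also $x_i\lhd_Bw$. Choose a copy $x'$ of $x_i$ beyond $m$. By Lemma 2, $x'\sqsubset m$, contradicting minimality. Hence the final solution is divergent.

For a linear problem with integer objective variables, Lemma 3 gives $\log B_{d+2}=O(\log(B_1+1)+d\log K)$. This is polynomial in $N$, and so is the time needed to construct each query. ∎

The next three lemmas concern one phase of germ search. Since $B\ge K$, equivalent elements of $S$ have the same carries, and hence the same $P_n$ and $\Phi_n$.

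By Lemma 2, a germ $(w,\xi,a)$ is below $(n,r)$ iff $(w',\xi+\varepsilon a)\sqsubset(n,r)$ for small $\varepsilon$, where $w'$ is any copy of $w$ beyond $n$. Choosing a copy beyond the integer parts of both $x$ and $y$ shows that
$$y\sqsubset x\quad\Longrightarrow\quad\Lambda(y)\subseteq\Lambda(x).\tag{1}$$

**Lemma 4 (Rounding).** *For rational $y\in D$, one can compute in polynomial time, with one call to $\mathrm{Solve}$, an element $\hat y=\mathrm{Round}(y)\in X$ with $\Lambda(\hat y)=\Lambda(y)$. If $y\sqsubset x^\circ$, then $\hat y\sqsubset x^\circ$.*

*Proof.* Let $y=(n,r)$. By Lemma 3, $\mathrm{Solve}$ finds $\hat n\in S$ with $\hat n\equiv_Bn$ and $\|\hat n\|\le g(B)$.

The theorem of Frank and Tardos [4] states the following. Given $\omega\in\mathbb Q^m$ and a positive integer $R$, one can compute in polynomial time a vector $\bar\omega\in\mathbb Z^m$ of norm at most $2^{4m^3}R^{m(m+2)}$ such that $\mu\cdot\omega$ and $\mu\cdot\bar\omega$ have the same sign for all integer $\mu$ with $\|\mu\|_1<R$.

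Apply it to $\omega=(u,1)$, where $u=r/\delta-\lfloor r/\delta\rfloor$, with $R=2K+1$. Let $K'$ be the norm bound and $(\bar u,h)$ the result. Preservation of signs gives $h\ge1$ and $\bar u/h\in[0,1)^k$. Put $\hat r=\delta(\lfloor r/\delta\rfloor+\bar u/h)$ and $\hat y=(\hat n,\hat r)$. We claim that
$$\operatorname{sign}(\alpha\cdot r-\beta)=\operatorname{sign}(\alpha\cdot\hat r-\beta)\quad\text{for }\alpha\in\mathbb Z^k,\ \|\alpha\|_1\le K,\ \beta\in\delta\mathbb Z.\tag{2}$$
Indeed, the two sides compare $\alpha\cdot u$ and $\alpha\cdot\bar u/h$ with the same integer $\beta'=\beta/\delta-\alpha\cdot\lfloor r/\delta\rfloor$. If $|\beta'|\le K$, the theorem applies. Otherwise the sign of $\beta'$ decides both comparisons.

All integers, the number $\eta$, and the coordinates of $r^\circ$ lie in $\delta\mathbb Z$. By (2), rounding preserves the signs of the forms, so $\hat y\in X$. It also preserves $\mathrm{otp}(r,r^\circ)$. It preserves $\mathrm{otp}(n,n^\circ)$ because $\|n^\circ\|\le B$. This proves the claim about $x^\circ$.

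Finally, fix a label $s$, which determines $w$ and $a$. Choose signs for all values $F(\xi)$ with $F\in\Phi_w$, consistently with $s$, and for all differences $\xi_i-r_j$. Consider the linear system in $\xi$ that imposes these signs, the bound $\eta$ on nonvanishing forms, and the box specified by $s$. Whether its solutions give germs below $y$ depends only on $s$, the chosen signs, the class of $n$, and the order type of $r$. Rounding preserves these data.

The right-hand sides of the system are numbers $\pm r_j$ or members of $\delta\mathbb Z$. By (L4) and (2), replacing $r$ by $\hat r$ does not affect solvability. Taking all choices of signs gives $s\in\Lambda(y)$ iff $s\in\Lambda(\hat y)$. ∎

Fix a germ $(w,\xi,a)$, and call $e\in E$ *short* if $\|e\|<\eta/K=4K\delta$.

**Lemma 5 (Local Symmetry).**

1. *Let $e,e'$ be short, let $w'$ be a copy of $w$, and let $w''$ be a copy of $w$ beyond $w'$. Then $(w',\xi+e)$ and $(w'',\xi+e')$ lie in $D$, and $(w'',\xi+e')\sqsubset(w',\xi+e)$ iff $e'\lhd e$.*
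2. *The relation $\lhd$ is transitive. It is invariant under positive scaling and under translation by vectors of $L$.*
3. *Let $b$ be recurrent. Membership of $v\in L$ in $U$ depends only on the signs of its coordinates. A vector $v$ as in step 4 exists, and its support contains the support of every member of $U$.*

*Proof.* (1) Write $e=u+\theta a$ with $u\in L$. If $F(\xi)\ne0$, then $|F(\xi+e)-F(\xi)|\le K\|e\|<\eta$, so the sign of $F$ does not change. If $F(\xi)=0$, then $F(\xi+e)$ is $\theta$ times the linear part of $F$ at $a$. Thus all forms have the same signs at $\xi+e$ as at $\xi+\varepsilon a$ for small $\varepsilon$, and $\xi+e\in P_w$. The same holds for $e'$.

If $\xi_i\ne\xi_j$, then $|\xi_i-\xi_j|\ge\eta$, and short displacements do not affect the comparison. If $\xi_i=\xi_j$, the displacements alone decide it. Hence $\mathrm{otp}(\xi+\lambda e',\xi+\lambda e)$ is constant for $0<\lambda\le1$. Lemma 2 handles the integer parts.

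(2) Invariance under scaling is immediate. If $u\in L$ and $\xi_i=\xi_j$, then $u_i=u_j$, because $r_i-r_j$ is a form. This gives invariance under translation. For transitivity, scale three vectors until they are short, choose three copies of $w$, each beyond the preceding ones, and apply (1).

(3) Only pairs $i,j$ with $\xi_i=\xi_j$ matter, and for them $v_i=v_j$. Comparisons within $v+\varepsilon b$ are thus independent of $v$. For $\varepsilon\ll\theta\ll1$, the comparison of $v_i+\varepsilon b_i$ with $\theta b_j$ is decided by the first nonzero number among $v_i,-b_j,b_i$. So the order type stabilizes, and it depends on $v$ only through its signs.

By recurrence, $0\in U$. If $v,v'\in U$, then for $\varepsilon'\ll\varepsilon\ll\theta\ll1$,
$$v+v'+\varepsilon'b\ \lhd\ v+\varepsilon b\ \lhd\ \theta b.$$
Thus $U$ is closed under addition as well as positive scaling. For small $\lambda$, the support of $v+\lambda v'$ is the union of the two supports. An inclusion-maximal support therefore contains all others. By (L2), every sign pattern occurring in $L$ is attained by an integer vector of $L$ of norm at most $K$. ∎

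**Lemma 6 (Removal).** *For $x\in X$ and $s\in\Lambda(x)$, the procedure $\mathrm{Remove}(x,s)$ runs in time polynomial in $N$, $\log B$, and $\log Q$. It either reports an infinite descending sequence without a lower bound in $D$, or returns $\mathrm{Round}(y)$ for some $y\sqsubset x$ with $s\notin\Lambda(y)$.*

*Proof.* Steps 1 and 3 succeed because $s\in\Lambda(x)$. Any other germ with label $s$ has the form $(w,\xi+u',a)$, where $u'\in L$ and $\|u'\|<\delta$. We use Lemma 5 throughout.

*Case 1: no vector is recurrent.* Suppose that such a germ is below $y_0$. Then $u'+\rho\theta a\lhd\theta a$ for some $0<\rho<1$. Put $u^*=u'/(1-\rho)$ and $b^*=a-u^*/\theta\in a+L$. We have
$$\theta a=u^*+\theta b^*,\qquad u'+\rho\theta a=u^*+\rho\theta b^*.$$
Translation and scaling give $\rho b^*\lhd b^*$. Scaling and transitivity then give $\rho^jb^*\lhd b^*$ for all $j\ge1$. The order type of $(\varepsilon b^*,b^*)$ is constant for small $\varepsilon$, so $b^*$ is recurrent. This contradiction shows that $s\notin\Lambda(y_0)$.

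*Case 2: $b$ is recurrent.* Put $u=\theta(a-b)\in L$. Then $\|u\|<\delta$, $z=u+2\delta v$, and $\|z\|<3K\delta$. Since $2\delta v\in U$ and $b$ is recurrent,
$$z+\varepsilon b\ \lhd\ u+\theta'b\ \lhd\ u+\theta b=\theta a\qquad\text{for }\varepsilon\ll\theta'\ll1.$$
Choose the first term and ratio of $(\varepsilon_j)$ small enough that all $z+\varepsilon_jb$ are short, $z+\varepsilon_1b\lhd\theta a$, and $\varepsilon_{j+1}b\lhd\varepsilon_jb$. Then $y_{j+1}\sqsubset y_j$ for all $j\ge0$. If the procedure aborts, its report is therefore correct. Otherwise $y\sqsubset y_j\sqsubset x$ for all $j$.

Suppose that a germ $(w,\xi+u',a)$ with label $s$ is below $y$. For a suitable copy $w'$ and a sufficiently small $\theta'$, put
$$u''=u'+\theta'(a-b),\qquad y'=(w',\xi+u'+\theta'a)=(w',\xi+u''+\theta'b).$$
Then $u''\in L$, $\|u''\|<\delta$, the vector $u''+\theta'b$ is short, and $y'\sqsubset y$.

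Fix $j\ge1$ and a copy $w''$ beyond $w'$ and $w_j$. By recurrence, for small $\varepsilon$,
$$(w'',\xi+u''+\varepsilon b)\ \sqsubset\ y'\ \sqsubset\ y\ \sqsubset\ y_j.$$
Hence $u''+\varepsilon b\lhd z+\varepsilon_jb$. This holds for every $j$, and the order type defining $U$ stabilizes. Therefore $u''-z\in U$.

It follows that $z-u''$ vanishes outside the support of $v$. On that support, $z-u''=2\delta v+(u-u'')$ has the same signs as $v$, because $v$ is integral and $\|u-u''\|<2\delta$. Thus $z-u''\in U$ as well, and
$$z+\varepsilon b\ \lhd\ u''+\theta''b\ \lhd\ u''+\theta'b\qquad\text{for }\varepsilon\ll\theta''\ll1.$$
For large $j$, the copy $w_j$ is beyond $w'$, and we obtain $y_j\sqsubset y'$. Together with $y'\sqsubset y\sqsubset y_j$, this contradicts irreflexivity. So $s\notin\Lambda(y)$.

*Running time.* Recurrence is a Boolean condition on the signs of the $b_i$ and $b_i-b_j$. Step 3 is linear because $a$ and $b$ are already known. Step 4 takes at most $k+1$ queries, each asking for a strictly larger support.

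In step 5, an element $y$ is a lower bound iff $y\sqsubset y_j$ for all large $j$. The order types of $(y,y_j)$ stabilize. Their eventual values are obtained by treating the large coordinates of $w$ as infinite and $\varepsilon_j$ as infinitesimal. This gives one quantifier-free linear query in $y$, and the sequence need not be constructed.

The answers in step 4 have norm at most $K$, and there are only a constant number of other calls. All numbers therefore have polynomial length. ∎

**Proof of Theorem 2.** By (1) and Lemmas 4 and 6, $\mathrm{Remove}$ meets the requirement of random descent. The starting element $x^\circ$ lies in $X$, and every later element of the phase is strictly below $x^\circ$. Hence all commits are legal.

We have $B_{i+1}\le4K^2B_i$ and $Q_{i+1}\le4K^3K'Q_i$. Each phase thus adds only polynomially many bits to $B_i$ and $Q_i$. The length of labels and $\log|X|$ remain polynomial in $N$, and Lemmas 1 and 6 give the time bound. If $\mathrm{Remove}$ aborts, the objective values of its sequence have no lower bound in $A_t$, since a solution attaining one would be a lower bound in $D$.

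Suppose that all $T=d+p+1$ phases finish. It remains to show that $x_T$ is minimal, for then F-Close applies and produces a saturated state.

Assume that $y=(m,r)\sqsubset x_T$. Each of the $d$ numbers $|m_j|$ lies in at most one interval $(B_i,B_{i+1}]$. Each of the $p$ numbers $|F(r)|$, for $F\in\Phi_m$, lies in at most one interval $[\eta_{i+1},\eta_i)$. Choose $i\le T$ for which neither happens. Then $m$ is a copy of some $w\in W_{B_i}$, it is beyond $n_i$, and $y\sqsubset x_i$. Call a form *tiny* if $|F(r)|<\eta_{i+1}$. All other forms satisfy $|F(r)|\ge\eta_i$.

Let $\Psi$ consist of $\Phi_m$ and all functions $\xi\mapsto\xi_j-(r_i)_l$. Minimize $\gamma\ge0$ over the pairs $(\xi,\gamma)$ satisfying:

- for $F\in\Psi$, the constraint $F(\xi)\ge0$, $F(\xi)=0$, or $F(\xi)\le0$, according as $F(r)$ is positive, zero, or negative;
- for each tiny form, $|F(\xi)|\le\gamma$; and
- for each other form in $\Phi_m$, $\operatorname{sign}(F(r))\,F(\xi)\ge\eta_i$.

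Taking $\xi=r$ shows that the minimum is less than $\eta_{i+1}=1/(KQ_{i+1})$. The constraints force $\xi\in[0,1]^k$, so the minimum is attained at a vertex. All right-hand sides are multiples of $1/Q_{i+1}$. By (L3), the minimum is zero. At a minimizer $\xi$, each form therefore vanishes or has absolute value at least $\eta_i$.

For $0<\varepsilon\le1$, every function in $\Psi$ has the same sign at $\xi+\varepsilon(r-\xi)$ as at $r$. By (L2), there is an integer vector $a$ with $\|a\|\le K$ on which the linear parts of these functions have the same signs as on $r-\xi$. For small $\varepsilon$, the point $\xi+\varepsilon a$ then gives all functions in $\Psi$ the same signs as $r$ does. It follows that $(m,\xi+\varepsilon a)\in D$ and $(m,\xi+\varepsilon a)\sqsubset x_i$.

Thus $(w,\xi,a)$ is a germ of phase $i$ below $x_i$. This contradicts $\Lambda(x_i)=\emptyset$. ∎

**Proof of Theorem 3.** (1) Consider a sentence $\exists b\,\forall z\,\psi(b,z)$, where $b,z\in\{0,1\}^n$ and $\psi$ is a Boolean circuit. Deciding such sentences is $\Sigma_2^p$-complete. Let the objective consist of $b$ and real variables $l_j,m_j,h_j$, constrained by $l_j<m_j<h_j$ for $j=1,\dots,n$. Declare $(b',l',m',h')\prec(b,l,m,h)$ if both of the following hold:

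- each interval $[l'_j,h'_j]$ is contained in $(l_j,m_j)$ or in $(m_j,h_j)$; and
- $\psi(b,z)$ is false, where $z_j$ records which containment holds.

This relation has a linear definition of polynomial size and is irreflexive. It is transitive because passing to smaller intervals does not change $z$. A solution is optimal iff $\forall z\,\psi(b,z)$ holds. A non-optimal solution is dominated by solutions with every possible $b'$. If the sentence is true, the problem is therefore smooth.

Run the assumed algorithm for twice its expected time bound, simulating $\mathrm{Solve}$ with an NP oracle. Accept if it returns a vector $b$ for which the oracle confirms $\forall z\,\psi(b,z)$. False sentences are never accepted. By Markov's inequality, true ones are accepted with probability at least $1/2$. Hence $\Sigma_2^p=\mathrm{RP}^{\mathrm{NP}}$. Amplifying and fixing the random bits as advice gives $\Sigma_2^p\subseteq\Pi_2^p/\mathrm{poly}$, and Yap's theorem [18] states that this inclusion collapses the polynomial hierarchy.

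(2) Let $t=(u,j)$, and put $(u',j')\prec(u,j)$ iff $u'=u$ and $j'>j$. Let $\phi$ be
$$u\ge1\ \wedge\ j\ge0\ \wedge\ \bigl(j=0\ \vee\ (u=mq+\rho\ \wedge\ 0<\rho<m<2^n)\bigr).$$
Represent $m$ by $n$ bits. Then $mq=\sum_i2^iq_i$, where $q_i=q$ if bit $i$ is set and $q_i=0$ otherwise. So the problem is linear and has polynomial size.

If some positive $m<2^n$ does not divide $u$, then every $j\ge0$ is feasible with this $u$, and none is optimal. Otherwise only $j=0$ is feasible, and it is optimal. Optimal solutions therefore exist, and in each of them $u$ is divisible by all primes below $2^n$. There are $\Omega(2^n/n)$ such primes, so $u$ has at least that many bits. ∎
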